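\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\cou}{\varepsilon}
\newcommand{\sw}[1]{{}_{\scriptscriptstyle(#1)}}
\newcommand{\swu}[1]{{}_{\scriptscriptstyle(\underline{#1})}}
\newcommand{\hphi}{\hat\phi}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\qbf}{\mathbf{q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\cW}{\mathfrak{c}_W}
\newcommand{\gW}{\mathfrak{g}_W}
\newcommand{\kk}{\mathfrak{k}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\begin{document}
\title{\textsf{Hopf algebra cocycles and the operator product\\
of interacting quantum fields}}
\author{Claude}
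\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brouder, Fauser, Frabetti and Oeckl reconstructed the time-ordered product of
a quantum field theory from a 2-cocycle on the symmetric Hopf superalgebra,
and showed that free theories correspond to Laplace pairings. We extend the
reconstruction to the operator product and find the smallest Hopf
superalgebra generated by the fields on which it is possible. We then sharpen
the distinction between free and interacting theories to a dichotomy. In three
or more spacetime dimensions, a Bose or Fermi Wightman field either is a
generalized free field, or its generically smeared operators satisfy no
polynomial relation at all. In the second case the $(2n)!$ orderings of its
connected $2n$-point function are linearly independent for every $n\ge2$.
Baumann's criteria for generalized free fields are special cases. It follows
that the operator product is a Drinfeld twist of a graded commutative product,
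for any Hopf superalgebra and any cocycle, only if the theory is generalized
free.
\end{abstract}

\tableofcontents

\section{Introduction}

This article asks how much of the algebraic structure of a free quantum field
survives when the field interacts. We pose the question in the Hopf algebraic
framework of Brouder, Fauser, Frabetti and Oeckl \cite{BFFO}, and answer it
under the Wightman axioms, without perturbation theory.

In \cite{BFFO} the normal products of fields form the symmetric Hopf
superalgebra $\Sym(V)$. The operator and time-ordered products of free fields
are twists of the normal product by Laplace pairings. For interacting fields
there is a reconstruction theorem: any system of time-ordered functions with
vanishing 1-point function comes from a 2-cocycle on $\Sym(V)$, and the theory
is free exactly when that cocycle is a Laplace pairing. As its authors point
out, this theorem does not cover the operator product. As in \cite{BFFO},
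\emph{free} will mean that the $n$-point functions obey Wick's rule. Thus
generalized free fields count as free, while their Wick squares count as
\emph{interacting}.

Our first step is a reconstruction theorem for $n$-point functions without any
symmetry (Proposition~\ref{prop:rec}). It lists the Hopf superalgebras
generated by the fields that carry a cocycle reproducing the given functions,
and gives the cocycle in closed form. Among them there is a smallest one, the
enveloping algebra of a Lie superalgebra $\gW$. For time-ordered functions we
recover the theorem of \cite{BFFO}.

The second and main step is to find out how large $\gW$ is. One might expect a
hierarchy of theories between the free ones and the most general ones, with
$\gW$ solvable, say, or subject to some other identity. There is no such
hierarchy. Proposition~\ref{prop:main} shows that an interacting field $\phi$
in dimension $d\ge3$ has the following two properties.
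\begin{itemize}
\item For every $n\ge2$, the $(2n)!$ orderings of its connected $2n$-point
function are linearly independent.
\item For generic real test functions $f_1,\dots,f_\nu$, no non-zero
polynomial in noncommuting variables vanishes at
$\phi(f_1),\dots,\phi(f_\nu)$.
\end{itemize}
The field may be bosonic or fermionic, and Lorentz covariance is not needed.
The result holds for $d=2$ if there is a mass gap, and it fails for chiral
fields.

The third step returns to twists. For the operator product, ``free if and only
if the cocycle is a Laplace pairing'' becomes ``free if and only if the
product can be obtained from a graded commutative one by any cocycle at all''
(Proposition~\ref{prop:twist}). For the time-ordered product, one of the
infinitely many Laplace conditions, on one open set, is enough for freeness
(Corollary~\ref{cor:time}).

Several ingredients have a history. Twisted products are due to Sweedler
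\cite{Sweedler}, and twists of enveloping algebras are the algebras of
Sridharan \cite{Sridharan,Grunspan}. Ebrahimi-Fard, Patras, Tapia and Zambotti
\cite{EPTZ} developed the deformation of products by convolution with a moment
functional. Our first step is an elementary adaptation of these ideas. The
approach of \cite{BFFO} was carried further by Brouder \cite{Brouder}, and
related constructions were given by Borcherds \cite{Borcherds} and by Brouder,
Dang and Frabetti \cite{BDF}. There the operator product is built from a free
propagator and interactions are perturbative.

The closest predecessor of the second step is a theorem of Baumann
\cite{Baumann75}: a scalar Wightman field is generalized free if one even
connected function vanishes, or if one multiple commutator is a $c$-number. It
strengthens a theorem of Robinson \cite{Robinson65}, which assumes that all
connected functions of high order vanish (see also \cite{BH}). Baumann thus
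excludes one particular linear relation in each even order and one particular
polynomial identity in each degree. We exclude all of them. Testing for
freeness at spacelike momenta is a classical device of Dell'Antonio
\cite{DellAntonio}, Robinson \cite{Robinson62} and Greenberg \cite{Greenberg}.
Baumann also combined the spectrum condition with the Jacobi identity to rule
out scalar Lie fields \cite{Baumann76}, a result of a different kind from
ours. What is new here, as far as we know, is the dichotomy and the
construction behind it. We build arbitrarily long products of field operators
that do not annihilate the vacuum, although every reordering of them does.

Section~\ref{sec:rec} is purely algebraic and contains the reconstruction
theorem. Section~\ref{sec:free} states the axioms and characterizes free
fields. The dichotomy is proved in Section~\ref{sec:int} and applied in
Section~\ref{sec:cons}. Two appendices follow the conclusions.
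Appendix~\ref{app:tools} states the classical analytic results that we use,
and Appendix~\ref{app:proofs} contains the proofs of three preparatory lemmas.

\section{Reconstruction of the operator product}
\label{sec:rec}

\subsection{Mathematical basis}

We work over $\C$ with the conventions of \cite{BFFO}. The parity of $a$ is
$|a|$, the coproduct is $\Delta a=\sum a\sw1\otimes a\sw2$, the counit is
$\cou$, and $\star$ is the convolution product. The bracket
$[a,b]=ab-(-1)^{|a||b|}ba$ is always the graded commutator. Inside a Sweedler
sum, $\pm$ stands for the sign produced by interchanging odd symbols.

\subsubsection{The tensor Hopf superalgebra}

Let $V$ be a super vector space and $T$ its tensor algebra. Setting
$\Delta v=v\otimes1+1\otimes v$ for $v\in V$ makes $T$ a graded cocommutative
Hopf superalgebra. The Lie superalgebra $L\subset T$ generated by $V$ is the
free Lie superalgebra on $V$. Its elements are primitive, and $T=U(L)$.

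A \emph{Hopf quotient} of $T$ is a surjective morphism $\pi:T\to H$ of Hopf
superalgebras. By the Milnor--Moore theorem \cite{MM,Kostant}, $\ker\pi$ is
generated by the Lie ideal $\kk=L\cap\ker\pi$, so that $H=U(L/\kk)$. The
choice $\kk=[L,L]$ gives $\Sym(V)$, whose product is denoted by $\vee$.

\subsubsection{Cocycles and twisted products}

Let $\chi:H\otimes H\to\C$ be even and convolution invertible, with
$\chi(1,a)=\chi(a,1)=\cou(a)$. Put
\begin{equation}
a\circ b=\sum(-1)^{|a\sw2||b\sw1|}\chi(a\sw1,b\sw1)\,a\sw2b\sw2 .
\label{eq:twist}
\end{equation}
Then $\chi(a,b)=\cou(a\circ b)$. The map $\chi$ is a \emph{2-cocycle} if
$\chi(a\circ b,c)=\chi(a,b\circ c)$. In that case $\circ$ is associative with
unit $1$, and $\Delta$ is an algebra morphism from $(H,\circ)$ to
$(H,\circ)\otimes H$. Hopf quotients of $T$ are connected, so for them
invertibility follows from $\chi(1,1)=1$.

Every even bilinear form on $V$ extends to a unique \emph{Laplace pairing} on
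$\Sym(V)$. This is a 2-cocycle for which $\cou(v_1\circ\dots\circ v_n)$ is
Wick's sum over complete contractions \cite{BFFO}.

\subsubsection{Connected functions}

A \emph{system of $n$-point functions} is an even linear map $W:T\to\C$ with
$W(1)=1$. Its \emph{connected functions} are $W^c=\log_\star W$. Thus
$W^c(v_1\cdots v_n)-W(v_1\cdots v_n)$ is a linear combination of products of
values of $W$, one product for each partition of the word $v_1\cdots v_n$ into
at least two subwords. We call $W$ \emph{free} if $W^c$ vanishes in all
degrees $\ge3$.

Two further objects are attached to $W$. The first is the linear map
\[
\theta:T\to T,\qquad \theta(x)=\sum W(x\sw1)\,x\sw2 .
\]
It satisfies $\cou\theta=W$, and it is bijective because $\theta(x)-x$ has
lower degree than $x$. The second is the space of Lie polynomials that behave
as $c$-numbers,
\[
\cW=\{z\in L:\ W(azb)=W(z)W(ab)\text{ for all }a,b\in T\}.
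\]
Since $W$ is even, $\cW$ is a graded subspace, and $W(a[y,z]b)=0$ for $y\in L$
and $z\in\cW$. Hence $\cW$ is a Lie ideal. We put $\gW=L/\cW$. The following
lemma is proved in Appendix~\ref{app:proofs}. For commutators of two fields it
is a known fact, see \cite{Sanders}.

\begin{lem}
\label{lem:conn}
An element $z\in L$ lies in $\cW$ if and only if
$W^c(azb)=W(z)\cou(a)\cou(b)$ for all $a,b\in T$. Moreover,
\begin{equation}
W(xv)=W^c(\theta(x)v)\qquad(x\in T,\ v\in V).
\label{eq:rec}
\end{equation}
\end{lem}

\subsection{The reconstruction theorem}

Given a Hopf quotient $\pi:T\to H$, write $\Phi(v)=\pi(v)+W(v)1$ for $v\in V$.
We say that a 2-cocycle on $H$ \emph{realizes} $W$ if
\[
W(v_1\cdots v_n)=\cou\big(\Phi(v_1)\circ\dots\circ\Phi(v_n)\big)
\qquad\text{for all }v_1,\dots,v_n\in V.
\]

\begin{prop}
\label{prop:rec}
The Hopf quotient $H=U(L/\kk)$ carries a 2-cocycle $\chi$ realizing $W$ if and
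only if $\kk\subset\cW$. In particular, $U(\gW)$ carries one and is a quotient
of every other $H$ that does. The cocycle is unique. With $\Theta=\pi\theta$,
it is given by
\begin{equation}
\chi(\Theta x,\Theta y)=W(xy)\qquad(x,y\in T).
\label{eq:chi}
\end{equation}
\end{prop}

\begin{proof}
The map $\Theta$ is surjective and satisfies $\Theta(1)=1$,
$\Theta(v)=\Phi(v)$, $\cou\Theta=W$ and
$\Delta\Theta=(\Theta\otimes\pi)\Delta$.

Assume $\kk\subset\cW$. Let $J\subset T$ be the ideal generated by the
elements $z-W(z)1$ with $z\in\kk$. Take $z\in\kk$ homogeneous and expand
$\theta(azb)$, using that $z$ is primitive. The terms in which $z$ falls into
the argument of $W$ add up to $W(z)\theta(ab)$. Therefore
\[
\theta\big(a(z-W(z)1)b\big)=\sum\pm\,W(a\sw1b\sw1)\,a\sw2\,z\,b\sw2 .
\]
The right hand side is $azb$ plus terms $a'zb'$ with
$\deg a'+\deg b'<\deg a+\deg b$. By induction on this degree,
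$\theta(J)=\ker\pi$. So $\ker\Theta=J$ is an ideal, and
$\Theta x\circ\Theta y:=\Theta(xy)$ defines an associative product on $H$ with
unit $1$. Put $\chi(a,b)=\cou(a\circ b)$, which is (\ref{eq:chi}). For
$a=\Theta x$ and $b=\Theta y$, the right hand side of (\ref{eq:twist}) equals
\[
\sum(-1)^{|x\sw2||y\sw1|}\,W(x\sw1y\sw1)\,\pi(x\sw2y\sw2)=\Theta(xy).
\]
Thus $\circ$ is the product twisted by $\chi$. Applying $\cou$ to the
associative law gives the cocycle condition, and $\cou\Theta=W$ says that
$\chi$ realizes $W$.

Conversely, let $\chi$ realize $W$. Let $\Theta':T\to(H,\circ)$ be the algebra
morphism extending $\Phi$, so that $\cou\Theta'=W$. The algebra morphisms
$\Delta\Theta'$ and $(\Theta'\otimes\pi)\Delta$ from $T$ to
$(H,\circ)\otimes H$ agree on $V$, hence everywhere. Applying
$\cou\otimes\mathrm{id}$ gives $\Theta'=\Theta$. This proves (\ref{eq:chi})
and uniqueness. Finally, $\Theta(z)=W(z)1$ for $z\in\kk$, so that
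$W(azb)=\cou(\Theta a\circ\Theta z\circ\Theta b)=W(z)W(ab)$.
\end{proof}

Equations (\ref{eq:rec}) and (\ref{eq:chi}) show that the connected functions
are values of the cocycle:
\begin{equation}
\chi\big(\pi(v_1\cdots v_{n-1}),\pi(v_n)\big)=W^c(v_1\cdots v_n)
\qquad(n\ge2).
\label{eq:chiconn}
\end{equation}

Time-ordered functions are graded symmetric, so for them $[L,L]\subset\cW$ and
we may take $H=\Sym(V)$. This is the reconstruction theorem of \cite{BFFO},
now with 1-point functions allowed. If $W$ is free, symmetric or not, Wick's
rule says that it is realized on $\Sym(V)$ by the Laplace pairing extending
$W^c(vw)$.

\section{Free quantum field theory}
\label{sec:free}

\subsection{Wightman fields}

Let $\Gamma_+$ be the closed forward light cone in Minkowski space $\R^d$, and
$\Gamma=\Gamma_+\cup(-\Gamma_+)$. The vectors outside $\Gamma$ are the
spacelike ones. We write $\|q\|$ for the Euclidean norm. Given a spatial unit
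vector $\ebf$, we use the coordinates $q^\pm=q^0\pm\ebf\cdot\qbf$ and
$q_\perp$, in which $q\cdot q=q^+q^--\|q_\perp\|^2$.

A \emph{theory} will be a family of fields $\phi_\alpha$ satisfying the
following part of the Wightman axioms \cite{SW}, together with a condition on
the dimension.
\begin{itemize}
\item[(W1)] A Hilbert space carries a continuous unitary representation
$U(a)=e^{ia\cdot P}$ of $\R^d$ with spectrum in $\Gamma_+$. The invariant
vectors are the multiples of a unit vector $\Omega$.
\item[(W2)] Each $\phi_\alpha$ is a hermitian operator-valued tempered
distribution with $U(a)\phi_\alpha(x)U(a)^{-1}=\phi_\alpha(x+a)$. The smeared
fields generate a unital algebra $\Acal$ of operators on the dense domain
$\Acal\Omega$.
\item[(W3)] Each $\phi_\alpha$ is even or odd. Odd monomials have zero vacuum
expectation value, and $[\phi_\alpha(x),\phi_\beta(y)]=0$ for spacelike $x-y$.
\item[(W4)] Either $d\ge3$, or $d=2$ and the spectral projection of
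$\partial\Gamma_+\setminus\{0\}$ is zero.
\end{itemize}
Charged fields and fields with spin are included through the real and
imaginary parts of their components. A \emph{field} always means one of the
$\phi_\alpha$.

We take for $V$ the direct sum of one copy of Schwartz space $\Scal(\R^d)$ for
each field, and for $W$ the vacuum expectation values of operator products. An
element $x\in T$ acts as zero exactly when $W(axb)=0$ for all $a,b$. Hence
$\gW$ is the Lie superalgebra generated by the smeared fields, modulo
$c$-numbers. A single field is called free if its own connected functions
vanish in degrees $\ge3$, and interacting otherwise.

We pass to momentum space by $\phi(x)=\int\hphi(q)e^{iq\cdot x}\dd q$. The
adjoint of $\hphi(g)$ on $\Acal\Omega$ is $\hphi(g^*)$, where
$g^*(q)=\overline{g(-q)}$. By (W1) and (W2), the vector-valued distribution
$\hphi_{\alpha_n}(q_n)\cdots\hphi_{\alpha_1}(q_1)\Omega$ is supported where
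\begin{equation}
q_1+\dots+q_j\in\Gamma_+\qquad(j=1,\dots,n).
\label{eq:spec}
\end{equation}
Its scalar product with a vector of spectral support $K$ is supported where,
in addition, $q_1+\dots+q_n\in K$. In particular the $n$-point functions are
supported where (\ref{eq:spec}) holds and $q_1+\dots+q_n=0$. The same is then
true of the connected functions.

\subsection{A test for freeness}

The next two lemmas are versions, for graded multiplets without Lorentz
covariance, of classical results on scalar fields
\cite{DellAntonio,Robinson62,Greenberg}. Proofs in this generality are given
in Appendix~\ref{app:proofs}. Condition (W4) enters the paper only through the
first of them.

\begin{lem}
\label{lem:comm}
Let $\phi,\phi'$ be fields such that $[\hphi(q),\hphi'(q')]\Omega$ is
supported in $\Gamma\times\Gamma$. Then $[\phi(f),\phi'(f')]$ is a $c$-number
for all $f,f'$.
\end{lem}

\begin{lem}
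\label{lem:wick}
If all graded commutators within a subfamily of the fields are $c$-numbers,
then the connected functions of this subfamily vanish in degrees $\ge3$.
\end{lem}

\begin{prop}
\label{prop:test}
A field $\phi$ is free if and only if
\begin{equation}
\hphi(g)\hphi(h)\Omega=0
\quad\text{for all }g\in C_c^\infty(\R^d\setminus\Gamma),\
h\in C_c^\infty(\R^d).
\label{eq:test}
\end{equation}
A theory is free if and only if each of its fields is free.
\end{prop}

\begin{proof}
If $\phi$ is free, the squared norm of the vector in (\ref{eq:test}) is a sum
of products of connected 1- and 2-point functions. In each product the factor
containing $g$ vanishes, since $g$ has spacelike support. Conversely, assume
(\ref{eq:test}). As $\hphi(g)\Omega=0$, Lemma~\ref{lem:comm} applies with
$\phi'=\phi$, and $\phi$ is free by Lemma~\ref{lem:wick}.

The fields of a free theory are clearly free. Suppose now that each field is
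free, and let $\phi,\phi'$ be two of them. Let $g$ have compact support in a
wedge $\{q^-<0<q^+\}$ and put $A=\hphi(g)$. By the previous paragraph
$[A,A^*]$ is a $c$-number. It is zero because $A\Omega=A^*\Omega=0$.

If $\phi$ is odd, this gives $A=0$. If $\phi$ is even, it gives
$\|A^2\Psi\|=\|A^*A\Psi\|$ for $\Psi\in\Acal\Omega$, so that $A^2\Psi=0$
implies $A\Psi=0$. For $\Psi=\hphi'(h)\Omega$ with $h$ of compact support,
(\ref{eq:spec}) gives $A^k\Psi=0$ for large $k$. In both cases, therefore,
$\hphi(g)\hphi'(h)\Omega=0$.

The wedges cover the spacelike region as $\ebf$ varies, so this holds for all
$g\in C_c^\infty(\R^d\setminus\Gamma)$. It also holds with $\phi$ and $\phi'$
interchanged. Thus Lemma~\ref{lem:comm} applies to every pair of fields, and
the theory is free by Lemma~\ref{lem:wick}.
\end{proof}

\section{Interactions}
\label{sec:int}

\subsection{The dichotomy}

By Proposition~\ref{prop:test}, a theory that is not free contains an
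interacting field. Our main result describes such a field.

\begin{prop}
\label{prop:main}
Let $\phi$ be an interacting field, even or odd, in a theory satisfying
{\rm(W1)--(W4)}.
\begin{itemize}
\item[\rm(a)] For every $n\ge2$ the $(2n)!$ distributions
\[
W^c\big(\phi(x_{\sigma(1)})\cdots\phi(x_{\sigma(2n)})\big),
\qquad\sigma\in S_{2n},
\]
are linearly independent.
\item[\rm(b)] For every $\nu\ge1$ there is a dense $G_\delta$ set of
$\nu$-tuples $(f_1,\dots,f_\nu)$ of real Schwartz functions for which the
morphism
\[
\C\langle X_1,\dots,X_\nu\rangle\to\Acal,\qquad X_i\mapsto\phi(f_i),
\]
from the algebra of noncommutative polynomials is injective.
\end{itemize}
\end{prop}

The idea of the proof is as follows. An interacting field can transfer
spacelike momentum to some state. By locality, it can then transfer an
arbitrarily large right-moving momentum. By hermiticity, it can remove that
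momentum again. By locality once more, it can remove it while supplying a far
larger left-moving momentum, and so on. Each operator in the resulting
sequence uses up what its predecessor supplied, so the spectrum condition lets
the operators act in one order only.

\subsection{Propagation of momentum transfer}

Let $\Psi=\hphi(g_k)\cdots\hphi(g_1)\Omega$, where the $g_j$ have compact
support. We denote by $S(\Psi)$ the support of the vector-valued distribution
$g\mapsto\hphi(g)\Psi$. It is the set of momenta that $\phi$ can transfer to
$\Psi$.

\begin{lem}
\label{lem:prop}
Fix $\ebf$ and $c\ge0$. If $S(\Psi)$ contains a point $q$ with $q^-<-c$ and
$q^+>0$, then it contains points $p$ with $p^-<-c$ and $p^+$ arbitrarily
large.
\end{lem}

\begin{proof}
Choose $\alpha,\beta$ with $0<\alpha<q^+$ and $q^-<\beta<-c$. The wedge
$\{p:\ p^+>\alpha,\ p^-<\beta\}$ contains $q$. This wedge and the segments
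\[
I_s=\{(t,s\ebf):\ \alpha-s\le t\le s+\beta\}
\]
consist of spacelike points. We claim that $I_s$ meets $S(\Psi)$ for all large
$s$.

Suppose not. Let $B$ be a monomial in the fields of the theory, smeared with
functions supported in a compact subset $K$ of spacetime, and put
\[
F_B(g)=\langle\Omega,[B,\hphi(g)]\Psi\rangle .
\]
By (W3), $F_B$ is the Fourier transform of a distribution supported in
$K+\Gamma$. If $g$ has spacelike support, then $\hphi(g^*)\Omega=0$, and so
$F_B(g)=\langle B^*\Omega,\hphi(g)\Psi\rangle$. Hence $F_B$ vanishes near
$I_s$ for arbitrarily large $s$. By the double cone theorem, in the form of
Lemma~\ref{lem:wedge}, it vanishes on the whole wedge. The vectors $B^*\Omega$
span a dense subspace, so $S(\Psi)$ misses the wedge. This contradicts
$q\in S(\Psi)$ and proves the claim.

A point $p=(t,s\ebf)$ of $I_s\cap S(\Psi)$ satisfies $p^-\le\beta<-c$. By
(\ref{eq:spec}), $t$ is bounded below by a constant that depends only on the
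supports of the $g_j$. Thus $p^+=t+s$ tends to infinity with $s$.
\end{proof}

\subsection{Ladders of field operators}

Consider words in the $2n$ letters $A_1,\dots,A_n,A_1^*,\dots,A_n^*$. The
\emph{weight} of a word is the vector $m\in\Z^n$ in which $m_j$ is the number
of letters $A_j$ minus the number of letters $A_j^*$. The \emph{height} of $m$
is the largest $k$ with $m_k\ne0$, and is $0$ for $m=0$. A weight of height
$k\ge1$ is \emph{admissible} if $m_k>0$ and, in case $k\ge2$, also
$m_{k-1}>0$. The zero weight is admissible too.

\begin{lem}
\label{lem:ladder}
Let $\phi$ be interacting and let $n,M\ge1$. There are operators
$A_k=\hphi(g_k)$, $k=1,\dots,n$, with the following properties.
\begin{itemize}
\item[\rm(i)] The vectors $\Psi_k=A_k\cdots A_1\Omega$ are non-zero.
\item[\rm(ii)] If a word $w$ of length at most $M$ satisfies $w\Omega\ne0$,
its weight is admissible.
\item[\rm(iii)] If moreover $\langle\Omega,w\Omega\rangle\ne0$, its weight is
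zero.
\end{itemize}
\end{lem}

\begin{proof}
By Proposition~\ref{prop:test}, the support of $\hphi(q_2)\hphi(q_1)\Omega$
contains a point $(q_1,q_2)=(p_1,u)$ with $u$ spacelike. Let $\ebf$ be the
direction of the spatial part of $u$, and define the linear forms
\[
\ell_k(q)=q^0-(-1)^k\,\ebf\cdot\qbf .
\]
They are non-negative on $\Gamma_+$ and satisfy $\ell_{k+2}=\ell_k$ and
$|\ell_k(q)|\le2\|q\|$. We have $\ell_2(u)<0<\ell_3(u)$. Since
$p_1+u\in\Gamma_+$, we also have $\ell_2(p_1)\ge-\ell_2(u)$. Fix $\eta>0$ with
\[
(2M+2)\eta<\min\{-\ell_2(u),\ell_3(u)\}.
\]
We shall choose points $p_k$, and functions $g_k$ supported within distance
$\eta$ of $p_k$. With the abbreviation
\[
R_k=2M\Big(\eta+\sum_{j=1}^k\|p_j\|\Big),\qquad R_0=2M\eta,
\]
the requirements are
\begin{gather}
\ell_{k+1}(p_k)>R_{k-1}+2\eta\qquad(k\ge1),\label{eq:l1}\\
\ell_k(p_k)<-R_{k-2}\qquad(k\ge2),\label{eq:l2}\\
\ell_{k+1}(q)<-R_{k-1}\ \text{ and }\ \ell_{k+2}(q)>0
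\quad\text{for some }q\in S(\Psi_k)\qquad(k\ge1).\label{eq:l3}
\end{gather}

For $k=1$, condition (\ref{eq:l1}) holds by the choice of $\eta$. There are
functions $g_1$ and $g$, supported within distance $\eta$ of $p_1$ and $u$
respectively, with $\hphi(g)\hphi(g_1)\Omega\ne0$. Then $\Psi_1\neq0$, and
$S(\Psi_1)$ contains a point within distance $\eta$ of $u$. This point
satisfies (\ref{eq:l3}).

Suppose that the choices have been made up to $k$. Apply Lemma~\ref{lem:prop}
to (\ref{eq:l3}), with the unit vector $(-1)^{k+1}\ebf$ and $c=R_{k-1}$. It
gives $p_{k+1}\in S(\Psi_k)$ with
\[
\ell_{k+1}(p_{k+1})<-R_{k-1},\qquad\ell_{k+2}(p_{k+1})>R_k+2\eta .
\]
These are (\ref{eq:l2}) and (\ref{eq:l1}) for $k+1$. Since
$p_{k+1}\in S(\Psi_k)$, we can choose $g_{k+1}$ so that $\Psi_{k+1}\ne0$. Now
\[
\langle\Psi_k,\hphi(g_{k+1}^*)\Psi_{k+1}\rangle=\|\Psi_{k+1}\|^2\ne0,
\]
so $S(\Psi_{k+1})$ contains a point $q$ within distance $\eta$ of $-p_{k+1}$.
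It satisfies $\ell_{k+2}(q)<-R_k$ and
$\ell_{k+3}(q)=\ell_{k+1}(q)>R_{k-1}-2\eta\ge0$. This is (\ref{eq:l3}) for
$k+1$. The construction is complete and (i) holds.

Let $w$ be a word of length at most $M$, with weight $m$ of height $k\ge1$,
and suppose $w\Omega\ne0$. By (\ref{eq:spec}), $\Gamma_+$ contains a vector
\[
Q=\sum_{j=1}^km_jp_j+r,\qquad|m_j|\le M,\quad\|r\|\le M\eta .
\]
If $m_k<0$, then (\ref{eq:l1}) gives
\[
\ell_{k+1}(Q)\le-\ell_{k+1}(p_k)+R_{k-1}<0,
\]
which is impossible. So $m_k>0$. If $k\ge2$ and $m_{k-1}\le0$, then
$m_{k-1}\ell_k(p_{k-1})\le0$ by (\ref{eq:l1}), and (\ref{eq:l2}) gives
\[
\ell_k(Q)\le\ell_k(p_k)+R_{k-2}<0,
\]
which is again impossible. This proves (ii).

If $\langle\Omega,w\Omega\rangle\ne0$, we can take $Q=0$. The argument above
then applies to both $Q$ and $-Q$ and gives $m_k>0$ and $-m_k>0$. So the
height cannot be positive, which proves (iii).
\end{proof}

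We call such operators a \emph{ladder} with parameters $n,M$. They obey a
selection rule.

\begin{lem}
\label{lem:select}
Let $w$ be a word of length at most $M$ with $w\Omega\ne0$. When $w$ is read
from right to left, each letter changes the height by at most one. The height
can rise from $k-1$ to $k$ only through $A_k$, and fall from $k$ to $k-1$ only
through $A_k^*$.
\end{lem}

\begin{proof}
No right factor of $w$ annihilates $\Omega$, so all the weights encountered
are admissible. Consider two consecutive weights of different heights. Call
the higher one $m'$, its height $k$, and the other one $m$. Then $m_k=0$ and
$m'_k>0$. Consecutive weights differ by $\pm1$ in a single coordinate, so $m'$
is obtained from $m$ by adding $1$ in coordinate $k$. This identifies the
letter. If $k\ge2$, then $m_{k-1}=m'_{k-1}>0$, so $m$ has height $k-1$. If
$k=1$, then $m$ has height $0$.
\end{proof}

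\subsection{Independence of the orderings}

We prove Proposition~\ref{prop:main}(a). Take a ladder with parameters $n$ and
$M=2n$. Let $w$ contain each of the $2n$ letters exactly once, and suppose
$w\Omega\ne0$. The height starts and ends at $0$. It equals $n$ as soon as the
first of the two letters $A_n,A_n^*$ has been read. There are only $2n$ steps,
so by Lemma~\ref{lem:select} the height rises in each of the first $n$ and
falls in each of the last $n$. Hence $w$ is the word
\[
w_0=A_1^*\cdots A_n^*A_n\cdots A_1,
\qquad\text{with}\quad\langle\Omega,w_0\Omega\rangle=\|\Psi_n\|^2>0 .
\]

The same lemma shows that a non-empty word of length at most $M$ annihilates
$\Omega$ unless its rightmost letter is $A_1$. In a partition of the $2n$
letters into at least two subwords, some subword does not contain $A_1$. All
disconnected terms therefore vanish. Thus the connected expectation value is
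$\|\Psi_n\|^2$ for $w_0$ and zero for every other ordering.

Now suppose that
$\sum_\sigma c_\sigma W^c(\phi(x_{\sigma(1)})\cdots\phi(x_{\sigma(2n)}))=0$.
Fix a permutation $\tau$, and smear the variable $x_{\tau(i)}$ with the test
function of the $i$th letter of $w_0$. Only the term $\sigma=\tau$ survives,
so $c_\tau=0$. \qed

\subsection{Absence of polynomial relations}

We prove Proposition~\ref{prop:main}(b). The task is to find one tuple of test
functions that separates all monomials at once.

Fix $N\ge1$ and let $\mathcal U$ be the set of monomials in $X_1,\dots,X_\nu$
of length at most $N$, including $1$. Concatenate them into one long monomial
$X_{i_n}\cdots X_{i_1}$. For $u\in\mathcal U$ of length $l=l(u)$, choose
$j=j(u)\ge0$ such that $u=X_{i_{j+l}}\cdots X_{i_{j+1}}$. Take a ladder with
parameters $n$ and $M=2n+N$, and put $\Psi_0=\Omega$. For a tuple
$f=(f_1,\dots,f_\nu)$ of complex Schwartz functions, define a square matrix
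indexed by $\mathcal U$:
\[
G_{uu'}(f)=\big\langle\Psi_{j(u)+l(u)},\,
u'\big(\phi(f_1),\dots,\phi(f_\nu)\big)\Psi_{j(u)}\big\rangle .
\]
If $\det G(f)\ne0$, the operators $u'(\phi(f_1),\dots,\phi(f_\nu))$ with
$u'\in\mathcal U$ are linearly independent.

Choose first the tuple $f$ given by
\[
\phi(f_i)=\sum_{k:\ i_k=i}A_k .
\]
Expanding $u'$, we write $G_{uu'}(f)$ as a sum of terms
\[
\langle\Omega,A_1^*\cdots A_{j+l}^*\,w\,A_j\cdots A_1\Omega\rangle,
\]
where $j=j(u)$, $l=l(u)$, and $w$ is a word of length at most $N$ in the
unstarred letters. Suppose that such a term is non-zero. By
Lemma~\ref{lem:ladder}(iii), $w$ is a rearrangement of
$A_{j+1},\dots,A_{j+l}$. It raises the height from $j$ to $j+l$ in $l$ steps,
so $w=A_{j+l}\cdots A_{j+1}$ by Lemma~\ref{lem:select}. This word occurs once
in the expansion of $u$, and in that of no other $u'$. Hence $G(f)$ is
diagonal with entries $\|\Psi_{j+l}\|^2>0$.

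Thus $\det G$ is a continuous polynomial function of $f$ that is not
identically zero. It is non-zero at some real tuple, because the polynomial
$z\mapsto\det G(\mathrm{Re}f+z\,\mathrm{Im}f)$ does not vanish at $z=i$. On
each real line through that tuple it has finitely many zeros. So the real
tuples with $\det G\ne0$ form an open dense set. By Baire's theorem, the
intersection of these sets over all $N$ is a dense $G_\delta$. For a tuple in
the intersection all monomials are linearly independent. \qed

\section{Consequences for twists}
\label{sec:cons}

\subsection{The operator product}

The twist is defined in \cite{BFFO} more generally than in (\ref{eq:twist}).
Let $H$ be any Hopf superalgebra, $\chi$ a 2-cocycle on it, and $A$ a left
$H$-comodule superalgebra with coaction $a\mapsto\sum a\sw1\otimes a\swu2$.
The twisted algebra $A_\chi$ has the product
\[
a\circ b=\sum(-1)^{|b\sw1||a\swu2|}\chi(a\sw1,b\sw1)\,a\swu2\,b\swu2 .
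\]
The outlook of \cite{BFFO} suggests varying $H$ and $A$, for instance in order
to treat non-linear fields. The next proposition shows that no such choice
produces the operator product of interacting Wightman fields, as long as $A$
is graded commutative.

\begin{prop}
\label{prop:twist}
For a theory satisfying {\rm(W1)--(W4)} the following are equivalent.
\begin{itemize}
\item[\rm(i)] The theory is free.
\item[\rm(ii)] $W$ is realized on $\Sym(V)$ by a Laplace pairing.
\item[\rm(iii)] $W$ is realized on $\Sym(V)$ by some 2-cocycle.
\item[\rm(iv)] $\gW$ contains no free Lie superalgebra on two generators.
\item[\rm(v)] $\Acal$ is a quotient of a subalgebra of a twist $A_\chi$ of
some graded commutative comodule superalgebra $A$.
\end{itemize}
\end{prop}

\begin{proof}
We saw in Section~\ref{sec:rec} that (i) implies (ii), and (ii) implies (iii).
Assume (iii). By Proposition~\ref{prop:rec}, $\gW$ is abelian, which gives
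(iv). Since $W=\cou\Theta$ vanishes on the ideal $\ker\Theta$, this ideal acts
as zero. So $\Acal$ is a quotient of $(\Sym(V),\circ)$, which gives (v).

Now suppose that (i) fails. By Propositions~\ref{prop:test} and
\ref{prop:main}, there are operators $\phi(f_1),\phi(f_2)$ that satisfy no
polynomial relation. No non-zero Lie polynomial in them is a $c$-number, so
(iv) fails.

If (v) held, we could lift these two operators to $A_\chi$. Every element of a
comodule lies in a finite-dimensional subcomodule. Choose a finite-dimensional
graded subcomodule $E\subset A$ containing both lifts, and let $E^n$ be the
span of the untwisted products of $n$ elements of $E$. Each $E^n$ is a
subcomodule, so $E^n\circ E\subset E^{n+1}$. Hence the $2^n$ twisted monomials
of length $n$ in the lifts lie in $E^n$. They are linearly independent, since
their images in $\Acal$ are. But $\dim E^n\le(n+1)^{\dim E}$ by graded
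commutativity, a contradiction for large $n$.
\end{proof}

That twisting does not increase growth is a familiar principle; compare
\cite{Davies,Gelaki}. The argument excludes equally any $A$ whose finitely
generated subalgebras grow subexponentially.

There is no conflict with the usual computation of products of Wick powers by
a Laplace pairing. A smeared Wick square is an integral of normal products,
and belongs only to a completion of $\Sym(V)$. Proposition~\ref{prop:twist}
shows that no change of Hopf superalgebra or cocycle avoids leaving the
algebraic setting.

\subsection{The time-ordered product}

Suppose that the theory has time-ordered functions $\rho$. By this we mean
graded symmetric tempered distributions that agree with the Wightman functions
where $x_1^0>\dots>x_n^0$. Let $\chi_T$ be the cocycle on $\Sym(V)$ realizing
$\rho$. A Laplace pairing vanishes on $\Sym^m(V)\otimes V$ for all $m\ge2$. A
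small part of this condition already decides whether the theory is free.

\begin{cor}
\label{cor:time}
Suppose that for each field $\phi$ there is an $n\ge2$ such that
\[
\chi_T\big(\phi(x_1)\vee\dots\vee\phi(x_{2n-1}),\phi(x_{2n})\big)=0
\]
on some non-empty open subset of $\R^{2nd}$. Then the theory is free.
\end{cor}

\begin{proof}
By (\ref{eq:chiconn}) the left hand side is the connected time-ordered
$2n$-point function of $\phi$. After shrinking the open set and permuting the
variables, we may assume $x_1^0>\dots>x_{2n}^0$ on it. There $\rho^c=W^c$. By
(\ref{eq:spec}) and the uniqueness theorem of Appendix~\ref{app:tools}, the
connected Wightman $2n$-point function of $\phi$ vanishes everywhere. So
$\phi$ is free by Proposition~\ref{prop:main}(a), and
Proposition~\ref{prop:test} completes the proof.
\end{proof}

For a single scalar field one could use Baumann's theorem \cite{Baumann75} in
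the last step.

\subsection{Sharpness}

Proposition~\ref{prop:main}(a) does not extend to odd orders. The Wick cube of
a free scalar field is interacting, and all its odd functions vanish.

Nor can (W4) be dropped. In $d=2$, let $t$ be the Wick square of the free
chiral current. It satisfies (W1)--(W3) and has a non-zero connected 3-point
function. It depends on $x^+$ only, so its test functions may be regarded as
functions of one variable. With a suitable normalization,
\[
[t(f),t(h)]=i\,t(fh'-f'h)+\text{$c$-number}.
\]
Consequently
\[
\sum_{\sigma\in S_4}\mathrm{sgn}(\sigma)\,
[t(f_{\sigma(1)}),[t(f_{\sigma(2)}),[t(f_{\sigma(3)}),
[t(f_{\sigma(4)}),t(h)]]]]=t(F)+\text{$c$-number},
\]
where $F$ is a multilinear differential polynomial with four derivatives in
each term. A non-zero expression of this kind that is alternating in four
functions needs at least $0+1+2+3=6$ derivatives, so $F=0$. This is the
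well-known standard identity for vector fields on a line. The left hand side
is thus a non-zero Lie polynomial that is always a $c$-number. Statement (b)
fails for $\nu=5$, and by Lemma~\ref{lem:conn} statement (a) fails for $n=3$.

\section{Conclusions and outlook}

The operator product of every Wightman theory is a cocycle twist of the
enveloping algebra $U(\gW)$. Under (W4) there are just two possibilities.
Either $\gW$ is abelian and the theory is given by a Laplace pairing, or $\gW$
contains free Lie superalgebras of every finite rank. For time-ordered
products the interaction shows in the cocycle alone. For operator products it
already shows in the Hopf superalgebra.

Our test functions are not confined to a fixed bounded region of spacetime. We
do not know whether Proposition~\ref{prop:main} holds inside an arbitrarily
small double cone. An approach along the present lines would need lower bounds
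in Lemma~\ref{lem:prop}, which only locates a support. It would also be
interesting to classify the identities that can occur in two dimensions when
(W4) fails. The ladder construction uses only (W1)--(W3) and the failure of
(\ref{eq:test}), so any field with an identity must satisfy (\ref{eq:test}).

\appendix

\section{Analytic tools}
\label{app:tools}

We use three classical theorems.

\medskip\noindent
\emph{Uniqueness theorem} \cite[Chapter~2]{SW}. Let a tempered distribution be
the Fourier transform of one supported in a closed convex cone that contains
no line. If it vanishes on a non-empty open set, it vanishes identically.

\medskip\noindent
\emph{Reeh--Schlieder theorem} \cite[Chapter~4]{SW}. Under (W1) and (W2),
$\Omega$ is cyclic for the fields smeared in any non-empty open set. With
(W3), it follows that a polynomial of definite parity in fields smeared with
compactly supported functions is zero if it annihilates $\Omega$.

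\medskip\noindent
\emph{Double cone theorem} (Vladimirov \cite{Vladimirov} and Borchers
\cite{Borchers}; see also \cite{KN}). Let $\Gamma_+^\circ$ be the open forward
cone and $b-a\in\Gamma_+^\circ$. Let $F_\pm$ be holomorphic in the tubes
$\R^d\pm i\Gamma_+^\circ$, with distributional boundary values that agree near
the segment from $a$ to $b$. Then the boundary values agree on the double cone
$(a+\Gamma_+^\circ)\cap(b-\Gamma_+^\circ)$.

\medskip
We need the last theorem in a limiting form.

\begin{lem}
\label{lem:wedge}
Let $F$ be the Fourier transform of a tempered distribution supported in
$K+\Gamma$, with $K$ compact, and let $\alpha,\beta\in\R$. Suppose that $F$
vanishes near $I_s=\{(t,s\ebf):\alpha-s\le t\le s+\beta\}$ for arbitrarily
large $s$. Then $F$ vanishes on the wedge $\{q^+>\alpha,\ q^-<\beta\}$.
\end{lem}

\begin{proof}
A smooth step function of time splits the given distribution into two parts,
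supported in translates of $\Gamma_+$ and $-\Gamma_+$. Taking their Laplace
transforms, we write $F$ as a difference of boundary values from the two
tubes. So $F$ vanishes on the double cones spanned by the given segments. The
endpoints $a,b$ of $I_s$ have $a_\perp=b_\perp=0$ and
\[
a^+=\alpha,\quad a^-=\alpha-2s,\qquad b^+=\beta+2s,\quad b^-=\beta .
\]
For $q$ in the wedge, $q-a$ and $b-q$ therefore lie in $\Gamma_+^\circ$ for
all large $s$.
\end{proof}

\section{Proofs of the preparatory lemmas}
\label{app:proofs}

\subsubsection*{Proof of Lemma~\ref{lem:conn}}

We may take $z$ homogeneous. Evaluate $W=\sum_n(W^c)^{\star n}/n!$ on $azb$.
As $z$ is primitive, it appears in exactly one of the $n$ factors of the
iterated coproduct. By graded cocommutativity the $n$ possibilities contribute
equally. Summing over $n$, we find
\[
W(azb)=\sum\pm\,W(a\sw1b\sw1)\,W^c(a\sw2\,z\,b\sw2).
\]
For $z=v$ and $b=1$ no signs occur, and this is (\ref{eq:rec}). In general the
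right hand side is $W^c(azb)$ plus terms involving $W^c(a'zb')$ with smaller
$\deg a'+\deg b'$. So the bilinear forms $W(azb)$ and $W^c(azb)$ in $(a,b)$
determine each other. Substituting $W^c(azb)=W(z)\cou(a)\cou(b)$ gives
$W(azb)=W(z)W(ab)$, where for odd $z$ both expressions are zero. This proves
the equivalence. \qed

\subsubsection*{Proof of Lemma~\ref{lem:comm}}

Let $p_0\in\Gamma_+\setminus\{0\}$, and assume that $p_0$ is timelike if
$d=2$. There is an $\ebf$ with $p_0^\pm>0$. Indeed, for $d\ge3$ we can take
$\ebf$ orthogonal to the spatial part of $p_0$, and for $d=2$ either choice
works. Choose $c>0$ and a compact neighbourhood $K$ of $p_0$ on which
$p^\pm>c$. For a vector $\Xi$ with spectral support in $K$ and
$h\in\Scal(\R^d)$, define the tempered distribution
\[
C(\xi)=\int\langle\Xi,[\phi(y+\xi),\phi'(y)]\Omega\rangle\,h(y)\,\dd y
=\int\hat C(q)\,e^{iq\cdot\xi}\,\dd q .
\]
Locality gives $\supp C\subset\Gamma$. The hypothesis, together with
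$q+q'\in K$, gives $\supp\hat C\subset\Gamma\cap(K+\Gamma)$.

Consider the segment $I_s$ of Lemma~\ref{lem:wedge} with $\alpha>0$ and
$\beta=c$. Its points $q=(t,s\ebf)$ with $t\le0$ are spacelike. For large $s$,
those with $t\ge0$ satisfy $(q-p)^-<0<(q-p)^+$ for all $p\in K$, so they lie
outside $K+\Gamma$. Hence $\hat C$ vanishes near $I_s$. Applying
Lemma~\ref{lem:wedge} and letting $\alpha\to0$, we see that $\hat C$ vanishes
on $\{q^+>0,\ q^-<c\}$. Replacing $\ebf$ by $-\ebf$, it also vanishes on
$\{q^->0,\ q^+<c\}$. Together these two sets contain both slabs
\[
\{0<q^-<c\}\qquad\text{and}\qquad\{0<q^+<c\}.
\]

Recall that $q\cdot\xi=\frac12(q^-\xi^++q^+\xi^-)-q_\perp\cdot\xi_\perp$.
Smear $C$ in $(\xi^-,\xi_\perp)$ with a test function supported in
$\xi^->0$. The result is a distribution in $\xi^+$ supported in $[0,\infty)$.
Because of the first slab, its Fourier transform vanishes on an interval. By
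the uniqueness theorem it is zero. The same holds for $\xi^-<0$, so $C$ is
supported in $\xi^-=0$. The second slab shows likewise that $C$ is supported
in $\xi^+=0$. The only such point of $\Gamma$ is the origin. Hence $\hat C$ is
a polynomial, and it is zero because it vanishes on an open set.

Since $h$ is arbitrary, $\langle\Xi,[\phi(f),\phi'(f')]\Omega\rangle=0$ for
all $f,f'$. Varying $\Xi$ and $p_0$, and using (W4) if $d=2$, we conclude that
the spectral measure of $[\phi(f),\phi'(f')]\Omega$ is concentrated at $0$. By
(W1) this vector equals $\lambda\Omega$ for a number $\lambda$, which is zero
if the commutator is odd. For $f,f'$ of compact support the Reeh--Schlieder
theorem gives $[\phi(f),\phi'(f')]=\lambda1$. The general case follows by
continuity. \qed

\subsubsection*{Proof of Lemma~\ref{lem:wick}}

Let $n\ge3$. By Lemma~\ref{lem:conn}, the connected $n$-point functions of the
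subfamily are graded symmetric. On their support in momentum space, the
momentum of the rightmost field lies in $\Gamma_+$. By symmetry all the
momenta do. Their sum is zero, so they all vanish.

Let $y$ be a word of length $n-1$ in the subfamily, and let $v\in V$ stand for
$\hphi(g)$, with $\phi$ in the subfamily. Choose $\kappa\in C_c^\infty(\R^d)$
equal to $1$ near $0$. Let $v_\delta$ be obtained from $v$ by multiplying $g$
by $\kappa(q/\delta)$. By the support property just shown and (\ref{eq:rec}),
\[
W^c(yv)=W^c(yv_\delta)=W\big(\theta^{-1}(y)\,v_\delta\big).
\]
As $\delta\to0$, the vector $v_\delta\Omega=\kappa(P/\delta)\hphi(g)\Omega$
converges to the projection of $\hphi(g)\Omega$ onto the invariant vectors,
which is $W(v)\Omega$. Hence
$W^c(yv)=W(\theta^{-1}(y))W(v)=\cou(y)W(v)=0$. \qed

\end{document}
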